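\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{Trisections of Open 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\bdry{\partial}
\def\reals{\mathbb R}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\intr{{\rm int}}

\begin{document}

\maketitle

\begin{abstract}
We extend the trisection theory of Gay and Kirby to all open oriented
smooth 4-manifolds, with no hypothesis on the ends. Every such
manifold has a trisection, and any two trisections become isotopic
when they are stabilized out every end. Each open 4-manifold therefore
has a canonical trisection, which every automorphism preserves up to
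isotopy.

We also prove the Laudenbach--Po\'enaru extension theorem for
non-compact handlebodies. It follows that diffeomorphism classes of
open 4-manifolds correspond bijectively to equivalence classes of
end-stabilized diagrams on surfaces of infinite genus. All exotic
$\reals^4$'s, and all closed oriented topological 4-manifolds,
smoothable or not, are described by curves on a single surface.
\end{abstract}

\section{Introduction}\label{Intro}

Trisections were introduced by D. Gay and R. Kirby \cite{GK}. They
showed that every closed oriented smooth 4-manifold has one, that any
two become isotopic after stabilization, and that a trisection is
determined by three systems of curves on a surface. The theory has
been carried over to manifolds with boundary \cite{GK,CGP}, to
non-orientable manifolds \cite{MN}, and to groups \cite{AGK}. All of
this work concerns compact manifolds. One dimension lower there is
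also a non-compact theory, begun by C. Frohman and W. Meeks \cite{FM}.
Extending one of their theorems, S. Taylor \cite{Taylor} proved a
Reidemeister--Singer theorem for non-compact 3-manifolds. To our
knowledge the corresponding problem for open 4-manifolds has not been
treated, even for exotic $\reals^4$'s.

We solve that problem here, by proving existence, uniqueness and the
correspondence with diagrams for arbitrary open oriented 4-manifolds.

Manifolds are smooth and oriented unless we say otherwise, and corners
are rounded without comment. An {\it open} manifold is connected and
non-compact, with empty boundary. Submanifolds, collars and discrete
sets are closed subsets. A family of sets is {\it locally finite} if
each compact set meets finitely many of its members. Isotopies of
splittings and trisections are ambient, hence proper. We write
$\nu(\cdot)$ for a closed regular neighborhood.

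An {\it $n$-dimensional handlebody}, $n=3,4$, is a connected
$n$-manifold which is cut into $n$-balls by a locally finite family of
disjoint properly embedded $(n-1)$-balls. It is equivalent to ask that
the pieces be compact 1-handlebodies. A handlebody is determined up to
diffeomorphism by the graph dual to the balls. In particular, every
4-dimensional handlebody is the product of a 3-dimensional one with an
interval. A {\it Heegaard splitting} of an open 3-manifold is an
ordered pair of handlebodies which cover it and meet in their common
boundary.

A {\it trisection} $\T$ of an open 4-manifold $X$ is a decomposition
$X=X_1\cup X_2\cup X_3$ into 4-dimensional handlebodies with disjoint
interiors, called {\it sectors}. We require that the intersections
$H_{ij}=X_i\cap X_j$ be 3-dimensional handlebodies with common boundary
$\Sigma=X_1\cap X_2\cap X_3$. Near the {\it central surface} $\Sigma$,
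the decomposition is the product of $\Sigma$ with a disc divided into
three wedges. Thus $(H_{ij},H_{ik})$ is a Heegaard splitting of $\bdry
X_i$ whenever $\{i,j,k\}=\{1,2,3\}$.

To make a {\it stabilization of type $i$} at a point $p\in\Sigma$, take
a small boundary-parallel arc in $H_{jk}$ near $p$ and transfer its
neighborhood to $X_i$, see \cite{GK,MSZ}. If $P\subset\Sigma$ is a
discrete set whose points are labelled by types, we can do this at all
points of $P$ at once. We call the resulting trisection $\T(P)$ a {\it
stabilization} of $\T$. We say $P$ is {\it full} if the points of each
type accumulate at every end of $\Sigma$. In that case $\T(P)$ is an
{\it end-stabilization} of $\T$. A trisection is {\it end-stabilized}
if it is an end-stabilization of some trisection.

\begin{thm}\label{MainTheorem}
Every open 4-manifold $X$ has a trisection. Any two end-stabilized
trisections of $X$ are isotopic.
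\end{thm}

We call this isotopy class the {\it canonical trisection} of $X$.

The compact theorem does not give Theorem \ref{MainTheorem} by
exhaustion, since it says nothing about where its isotopies are
supported. Its proof also meets two obstacles. The handles of a proper
Morse function need not remain locally finite when they are sorted by
index, and a path of functions may contain infinitely many births and
slides, whose composition need not converge. We show that two handle
decompositions can be compared in just two steps, each of which takes
place in a locally finite family of disjoint compact sets. All the
slides in one step can then be absorbed by a single trisection.

To pass from trisections to diagrams we need the following extension
of the theorem of F. Laudenbach and V. Po\'enaru \cite{LP}.

\begin{thm}\label{ExtensionTheorem}
Let $A$ and $A'$ be 4-dimensional handlebodies, not necessarily
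compact. Every diffeomorphism $\bdry A\to\bdry A'$ extends to a
diffeomorphism $A\to A'$.
\end{thm}

A {\it cut system} $\alpha$ on an open surface $\Sigma$ is a locally
finite family of disjoint simple closed curves which cuts $\Sigma$
into compact planar pieces. It determines a handlebody $H_\alpha$ with
boundary $\Sigma$. We denote the kernel of
$\pi_1(\Sigma)\to\pi_1(H_\alpha)$ by $K_\alpha$. A {\it diagram}
$(\Sigma;\alpha,\beta,\gamma)$ consists of three cut systems such that
the union of any two of the three handlebodies is the boundary of a
4-dimensional handlebody. This condition is expressed in terms of
curves in Section \ref{Diagrams}. Two diagrams are {\it equivalent} if
an orientation-preserving diffeomorphism of the surfaces matches the
three kernels in order.

A stabilization changes a diagram by connected sum with a torus, on
which two of the systems have parallel curves and the third has a
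curve meeting these once. This gives the notion of an end-stabilized
diagram.

\begin{thm}\label{DiagramTheorem}
Taking a diagram of the canonical trisection gives a bijection from
the orientation-preserving diffeomorphism classes of open 4-manifolds
to the equivalence classes of end-stabilized diagrams.
\end{thm}

In contrast with the compact case, no stabilization move is needed in
the equivalence relation. We record two consequences.

\begin{corollary}\label{AutomorphismCorollary}
Every self-diffeomorphism of an open 4-manifold is isotopic to one
preserving each sector of the canonical trisection. A diffeomorphism
of the central surface extends to a diffeomorphism preserving each
sector if and only if it preserves each of the three kernels.
\end{corollary}

\begin{corollary}\label{OneEndCorollary}
Let $\Sigma_\infty$ be the open surface with one end and infinite
genus. Every one-ended open 4-manifold has a diagram on
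$\Sigma_\infty$. Every closed connected oriented topological
4-manifold is the one-point compactification of the manifold
determined by such a diagram.
\end{corollary}

By \cite{Taubes} and Theorem \ref{DiagramTheorem}, uncountably many
inequivalent end-stabilized diagrams on $\Sigma_\infty$ describe
manifolds homeomorphic to $\reals^4$. Infinite genus cannot be avoided
for a one-ended manifold unless it is a punctured closed smooth
manifold, see Proposition \ref{FiniteGenusProp}.

Several ingredients come from earlier work. The construction of a
trisection from a handle decomposition, and the relation between
cancelling pairs and stabilizations, are due to Gay and Kirby.
End-stabilization is taken from the 3-dimensional theory
\cite{FM,Taylor}, and interleaving two exhaustions is a standard device
in that theory and in the study of ends. The deduction of Corollary
\ref{AutomorphismCorollary} from uniqueness is the one by which L.~N.
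Carvalho and U. Oertel \cite{CO} obtain an invariant Heegaard surface
for every automorphism of a connected sum of $S^2\times S^1$'s.

Frohman and Meeks showed that a Heegaard surface of infinite genus in
$\reals^3$ is automatically end-stabilized. We do not know whether the
analogous statement holds in dimension four.

\begin{question}
Suppose $X$ is homeomorphic to $\reals^4$, and the three sectors of a
trisection of $X$ have fundamental groups of infinite rank. Must it be
the canonical trisection?
\end{question}

\section{End-stabilization}\label{Stabilization}

We first show that the end-stabilization of a given trisection is well
defined. The same argument applies to a Heegaard splitting $(U,V)$.
There we have only one type of stabilization, which transfers a
neighborhood of a boundary-parallel arc of $V$ to $U$.

\begin{lemma}\label{PointLemma}
Let $P$ and $P'$ be full labelled discrete subsets of an open surface
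$\Sigma$. Some isotopy of $\Sigma$ takes $P$ to $P'$, respecting labels.
\end{lemma}

\begin{proof}
After a small isotopy, $P\cap P'=\emptyset$. Let $d$ be a metric on the
end compactification $\Sigma\cup E$. We first find a label-preserving
bijection $\phi\colon P\to P'$ with $d(p,\phi(p))\to0$, by the argument
of \cite{Halmos}. Let $p_1,p_2,\dots$ be the points of $P$ with a given
label, so that $d(p_k,E)\to0$. Since $P'$ is full, we can choose
distinct points $f(p_k)\in P'$ with that label and with
$$d(p_k,f(p_k))<d(p_k,E)+1/k.$$
There is a similar injection $g$ in the other direction. The
Schr\"oder--Bernstein construction gives a bijection which agrees at
each point with $f$ or with $g^{-1}$. We take this to be $\phi$.

If $C\subset\Sigma$ is compact, then $p$ and $\phi(p)$ lie in the same
component of $\Sigma-C$ for all but finitely many $p$. Indeed, any
infinite sequence of pairs has a subsequence in which both points
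converge to the same end. We can therefore join each $p$ to $\phi(p)$
by a path so that the paths form a locally finite family.

Choose an exhaustion $\emptyset=C_0\subset C_1\subset\cdots$ by compact
sets such that $\intr(C_{k+1})$ contains $C_k$ and every path meeting
$C_k$. Assign $p$ to the least $k$ for which its path meets $C_k$. The
path then lies in $S_k=\intr(C_{k+1})-C_{k-1}$. The sets $S_k$ with $k$
odd are disjoint and locally finite. In each of them, a compactly
supported isotopy takes the finitely many assigned points $p$ to the
points $\phi(p)$ and fixes the other points of $P$. Perform these
isotopies simultaneously. Then do the same for even $k$, fixing the
points already placed.
\end{proof}

\begin{lemma}\label{AbsorptionLemma}
All end-stabilizations of a trisection $\T$ lie in one isotopy class
$\T^\infty$, and $\T(P)^\infty=\T^\infty$ for every labelled discrete
set $P$. The same holds for Heegaard splittings. The isotopies can be
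supported near the surface.
\end{lemma}

\begin{proof}
An isotopy of $\Sigma$ extends over $\Sigma\times D^2$ to an isotopy of
$X$ preserving the sectors. It carries small boundary-parallel arcs to
boundary-parallel arcs, which can be shrunk within disjoint balls. So
the first statement follows from Lemma \ref{PointLemma}. For the
second, choose a full set $Q$ away from the balls in which the
stabilizations at $P$ are made. Those stabilizations do not change the
ends of the surface. Hence $\T(P\cup Q)$ is an end-stabilization both
of $\T$ and of $\T(P)$. The proof for splittings is identical.
\end{proof}

\section{Walls and Kirby structures}\label{Walls}

In this section we compare two handle decompositions of a non-compact
manifold. Let $M$ be a connected non-compact $n$-manifold all of whose
boundary components are compact.

\begin{defn}
A {\it decomposition} of $M$ is a filtration $M^{-1}\subset
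M^0\subset\dots\subset M^n=M$, where $M^{-1}$ is a collar of $\bdry M$
and $M^k$ is obtained from $M^{k-1}$ by attaching disjoint $k$-handles.
Its {\it pieces} are the handles and the components of $M^{-1}$, the
latter having index $-1$. The pieces are required to form a locally
finite family.

A {\it subdecomposition} is a union of pieces which contains, together
with any handle, all pieces of lower index meeting that handle.
\end{defn}

Decompositions exist: take a smooth triangulation and one handle for
each simplex not in $\bdry M$. Pieces are compact, so each meets only
finitely many others. A subdecomposition $N$ is a submanifold, from
which $M$ is obtained by attaching the remaining pieces. When we regard
these as a handle decomposition of $\overline{M-N}$ built on its
boundary, we insert a collar along the frontier of $N$. Conversely, we
absorb such a collar into $N$ when convenient.

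\begin{defn}
A subdecomposition $N$ is a {\it wall} if its components are compact
and $\overline{M-N}$ is a disjoint union of compact manifolds
$W_1,W_2,\dots$ with the following property. If $\hat W_j$ denotes the
union of all pieces meeting $W_j$, then the sets $\hat W_j$ are
disjoint.
\end{defn}

The $W_j$ need not be connected. The $\hat W_j$ are compact and form a
locally finite family.

\begin{lemma}\label{WallLemma}
Any two decompositions of $M$ have walls $N$ and $N'$, respectively,
with $N\cap N'=\emptyset$.
\end{lemma}

\begin{proof}
Fix a proper function $\rho\colon M\to[0,\infty)$. For the first
decomposition, let $N[a,b]$ be the smallest subdecomposition containing
all pieces which meet $\rho^{-1}[a,b]$. Each of its pieces is reached
from one of these in at most $n+1$ steps, where a step passes from a
piece to one which meets it. Local finiteness now has three
consequences. The set $N[a,b]$ is compact. It contains $\rho^{-1}[a,b]$
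in its interior. It misses any given compact set once $a$ is large
enough, whatever the value of $b$. Define $N'[a,b]$ in the same way for
the second decomposition.

Choose $a_1<b_1<a_1'<b_1'<a_2<\cdots$ successively, tending to infinity.
Take each $a_j$ and $a_j'$ so large that all the sets $N[a_j,b_j]$ and
$N'[a_j',b_j']$ are disjoint. Take $b_j$ so large that, in the first
decomposition, every piece meeting $\{\rho\le a_j\}$ is disjoint from
every piece meeting $\{\rho\ge b_j\}$. Take $b_j'$ similarly for the
second decomposition.

Put $N=\bigcup_jN[a_j,b_j]$ and $b_0=-1$, and let $W_j$ be the part of
$\overline{M-N}$ in $\{b_{j-1}<\rho<a_j\}$. The choice of the $b_j$
makes $N$ a wall. For the same reason $N'=\bigcup_jN'[a_j',b_j']$ is a
wall.
\end{proof}

Between the parts of a wall we shall use the compact theory. Recall
that an isotopy of attaching maps, or a handle slide, comes with a
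diffeomorphism between the old and new unions of handles, supported
near the move. We always use it to regard both as decompositions of
the same manifold.

\begin{thm}[Cerf \cite{Cerf}; see also {\cite[Theorem 4.2.12]{GS}}]\label{CerfTheorem}
Let a compact manifold $W$ have two handle decompositions built on a
collar of $\bdry W$, with handles attached in non-decreasing order of
index. After finitely many cancelling pairs are added to each, one is
carried to the other by finitely many isotopies of attaching maps and
handle slides, and an isotopy of $W$ fixed on $\bdry W$.
\end{thm}

This is the form of the theorem given by a generic path of functions
and gradient-like vector fields, with births moved to the beginning of
the path and deaths to the end.

We apply this first in dimension three. A {\it link} is a locally finite
union of disjoint circles, possibly empty.

\begin{defn}
Let $U$ be a disjoint union of 3-dimensional handlebodies. A link
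$L\subset\intr(U)$ is a {\it core link} if a locally finite family of
disjoint discs missing $L$ cuts $U$ into balls and solid tori, and $L$
consists of the cores of the solid tori. A {\it carrier} for a link $L$
in an open 3-manifold $Z$ is the first handlebody $U$ of a Heegaard
splitting of $Z$, where $L$ is a core link of $U$.
\end{defn}

A core link remains a core link when a locally finite family of 0- and
1-handles is added to $U$.

\begin{lemma}\label{CarrierLemma}
Let $U^*\subset Z$ be a locally finite disjoint union of compact
handlebodies. It can be enlarged, by adding 0- and 1-handles, to one
side of a Heegaard splitting. In particular every link has a carrier.
\end{lemma}

\begin{proof}
Take a decomposition of $\overline{Z-U^*}$ and add its pieces of index
at most one to $U^*$. The remaining handles are dual to 0- and
1-handles. Each side is connected, because $Z$ is obtained from it by
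attaching handles of index at least two.
\end{proof}

The next proposition is a version of the non-compact
Reidemeister--Singer theorem \cite{FM,Taylor}. We include a proof in the
form we need, which allows infinitely many link components.

\begin{proposition}\label{RSProp}
Any two carriers $U,U'$ for a link $L$ in an open 3-manifold have
end-stabilizations which are isotopic by an isotopy fixing a
neighborhood of $L$.
\end{proposition}

\begin{proof}
Let $M$ be the exterior of $L$. The two Heegaard splittings give
decompositions of $M$ in which the pieces of index at most one fill
$U\cap M$ and $U'\cap M$. Take disjoint walls $N,N'$ for them. The
components of $\overline{M-(N\cup N')}$ are compact. Give each a handle
decomposition built on its boundary. The 2-handles of the walls meet
this boundary in discs, and we attach the new 1-handles away from these
discs. The new pieces of index at most one, the pieces of the walls of
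index at most one, and $\nu(L)$ together form a third carrier $U''$.

Both $U$ and $U''$ are obtained from $N$ and handle decompositions of
the manifolds $W_j$. Apply Theorem \ref{CerfTheorem} to each $W_j$. By
general position the new cancelling pairs, and the moving feet of the
1-handles, can be kept off the 2-handles of $N$. Adding a pair of
indices $(1,2)$ stabilizes the splitting. Every other move changes the
union of the pieces of index at most one only by an isotopy supported
near $W_j$ and away from $\nu(L)$.

The $W_j$ have disjoint neighborhoods forming a locally finite family,
so these isotopies can be performed simultaneously. Thus a
stabilization of $U$ is isotopic to a stabilization of $U''$. The same
argument with $N'$ applies to $U'$ and $U''$. Now use Lemma
\ref{AbsorptionLemma}.
\end{proof}

In dimension four we must also keep track of the 2-handles.

\begin{defn}
A {\it Kirby structure} $\K$ on an open 4-manifold is an expression
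$$X=A\cup(Z\times[0,1])\cup h(L)\cup B.$$
Here $A$ and $B$ are 4-dimensional handlebodies, $Z=Z\times0=\bdry A$,
and $h(L)$ consists of 2-handles attached to $Z\times1$ along a framed
link $L\subset Z$. The handlebody $B$ is attached along its whole
boundary.
\end{defn}

A decomposition of $X$ gives a Kirby structure, with $A=X^1$ and with
$B$ the union of the 3- and 4-handles. Conversely, choosing handles for
$A$ and $B$ and absorbing the collar gives a decomposition. A Kirby
structure can be turned upside down, interchanging $A$ and $B$.

We use two operations on Kirby structures. For a {\it $(1,2)$ birth} at
a point of $Z-\nu(L)$, take a small half-disc $\delta\subset
Z\times[0,1]$ with its straight edge in $Z\times0$ and with curved edge
$a$. Add $\nu(a)$ to $A$, and add a 2-handle whose core is the rest of
$\delta$. A {\it $(2,3)$ birth} is the same operation upside down. By
{\it births} we mean such operations performed at a discrete set of
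points.

We say $\K'$ is obtained from $\K$ by {\it sliding} if $L$ is changed as
follows. There is a locally finite family of open sets $R_j\subset Z$
with disjoint compact closures, and in each $R_j$ we perform a finite
sequence of 2-handle slides. The bands and all components involved in
that sequence lie in $R_j$.

\begin{proposition}\label{KirbyProp}
Given Kirby structures $\K$ and $\K'$ on $X$, there is a third, $\K''$,
with the following property. After births in both $\K$ and $\K''$, these
two are related by sliding and an isotopy of $X$. The same holds for
$\K'$ and $\K''$.
\end{proposition}

\begin{proof}
Choose decompositions giving $\K$ and $\K'$. In each, make the attaching
spheres of the 3-handles transverse to the belt circles of the
2-handles. After a radial expansion, they meet the solid torus
$D^2\times S^1$ in the boundary of each 2-handle in meridian discs.
These adjustments are supported near the 2-handles and do not change
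the Kirby structures.

Take disjoint walls $N,N'$. Let $\Gamma$ be the part of $\bdry N$ lying
on handles of index at least two. It is a regular neighborhood of a
1-complex. The vertex neighborhoods are the balls contributed by the
3-handles, and the edges are arcs of belt circles, or whole belt
circles, of 2-handles. Define $\Gamma'\subset\bdry N'$ in the same way.

Give each component of $\overline{X-(N\cup N')}$ a handle decomposition
built on its boundary. By general position we can attach its 1- and
2-handles away from $\Gamma\cup\Gamma'$. Consider these new handles
together with those of the two walls. The 0- and 1-handles form a
handlebody. The 2-handles are disjoint and are attached to its
boundary. The 3- and 4-handles, viewed upside down, form another
handlebody. This defines $\K''$.

Both $\K$ and $\K''$ are obtained from $N$ and handle decompositions of
the $W_j$ whose 1- and 2-handles avoid $\Gamma$. For $\K$ this is because
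$N$ is a subdecomposition. Apply Theorem \ref{CerfTheorem} in each $W_j$
and put the moves in general position with respect to the spine of
$\Gamma$. Their effects on the Kirby structure are as follows.

\begin{enumerate}
\item Cancelling pairs can be placed away from $\Gamma$. Those of
indices $(1,2)$ and $(2,3)$ are births. Those of indices $(0,1)$ and
$(3,4)$ only change the chosen handles of $A$ or $B$.

\item The moving feet of 1-handles trace arcs, which can be kept off
$\Gamma$. So isotopies and slides of 1-handles change the Kirby
structure only by an isotopy. Moves of 3- and 4-handles only change
the chosen handles of $B$.

\item A moving attaching circle crosses the edges of the spine of
$\Gamma$ finitely many times. Each crossing is a passage through a belt
circle, and so is a slide over a 2-handle of $N$ contained in $\hat W_j$.
Apart from these, moves of 2-handles are isotopies, or slides among the
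2-handles of $W_j$.
\end{enumerate}

Everything takes place in a small neighborhood of $\hat W_j$. We may
postpone the isotopies to the end, by transporting the bands of later
slides backwards along them. The neighborhoods have disjoint compact
closures and form a locally finite family. Hence the births occur at a
discrete set, the slides constitute a sliding, and the isotopies
combine to an isotopy of $X$.

The same argument with $N'$ applies to $\K'$ and $\K''$.
\end{proof}

\section{Canonical trisections}\label{Canonical}

We now prove Theorem \ref{MainTheorem}. Let $\K$ be a Kirby structure,
let $U$ be a carrier for its link $L$, and let $V=\overline{Z-U}$.
Following \cite{GK}, define
$$X_1=A,\qquad X_2=(U\times[0,1])\cup h(L),\qquad
X_3=(V\times[0,1])\cup B.$$

This is a trisection, which we denote $\T(\K,U)$. Indeed, $X_3$ is $B$
with a partial collar added. The discs exhibiting $L$ as a core link,
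multiplied by $[0,1]$, cut $X_2$ into 4-balls, since a 2-handle along
the core of a solid torus cancels its 1-handle. We have $H_{12}=U$ and
$H_{13}=V$. Finally, up to a collar, $H_{23}$ is the result $U_L$ of
surgery on $L\subset U$. This is a handlebody because surgery on the
core of a solid torus gives a solid torus.

The construction behaves well when $\K$ is turned upside down. The
handlebody $U_L$ is a carrier for the dual link, and the resulting
sectors are $B$, $X_2$ and $A\cup(V\times[0,1])$. Pushing across the
product $V\times[0,1]$ shows that this trisection is isotopic to
$\T(\K,U)$ with the labels 1 and 3 interchanged.

\begin{lemma}\label{IndependenceLemma}
The isotopy class $[\K]=\T(\K,U)^\infty$ does not depend on $U$.
\end{lemma}

\begin{proof}
An isotopy of $Z$ fixing a neighborhood of $L$ extends to $X$: use the
product isotopy on $Z\times[0,1]$ and the identity on $h(L)$, and taper
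off in collars of $\bdry A$ and $\bdry B$. Thus isotopic carriers give
isotopic trisections. A stabilization of $U$ transfers to $X_2$ a
neighborhood of a boundary-parallel arc in $V=H_{13}$, so it gives a
stabilization of type 2. The lemma follows from Proposition
\ref{RSProp} and Lemma \ref{AbsorptionLemma}.
\end{proof}

\begin{lemma}\label{BirthLemma}
If $\K'$ is obtained from $\K$ by births, then $[\K']=[\K]$.
\end{lemma}

\begin{proof}
By turning $\K$ upside down when necessary, it is enough to treat
$(1,2)$ births at a discrete set $P$. Apply Lemma \ref{CarrierLemma} to
$\nu(L)$ together with small balls having the points of $P$ on their
boundaries. This gives a carrier $U$ with $P\subset\bdry U$. We can take
each half-disc $\delta$ to lie in $\bdry U\times[0,1]\subset H_{23}$. Its
curved edge $a$ is then a boundary-parallel arc in $H_{23}$.

Make stabilizations of type 1 along these arcs. The first sector
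becomes the handlebody $A'$ of $\K'$. The hypersurface $H_{23}$ divides
each new tube $a\times S^2\subset\bdry A'$ into two copies of $a\times
D^2$. Hence $\bdry A'=U'\cup V'$, where $U'$ and $V'$ each have one new
1-handle for every point of $P$.

The disc $\overline{\delta-\nu(a)}$, pushed slightly into the second
sector, is the core of the new 2-handle. Its boundary is a core circle
for the new 1-handle of $U'$. Let $L_P$ be the union of these circles.
Then $U'$ is a carrier for $L\cup L_P$, and
\begin{equation}\label{DrillEquation}
\overline{(U\times[0,1])-\textstyle\bigcup\nu(a)}\ \cong\
(U'\times[0,1])\cup h(L_P),
\end{equation}
by a diffeomorphism which is the identity on $U'$. So the stabilized
trisection is $\T(\K',U')$, up to isotopies supported near the
half-discs. Apply Lemma \ref{AbsorptionLemma}.
\end{proof}

\begin{lemma}\label{SlideLemma}
If $\K'$ is obtained from $\K$ by sliding, then $[\K']=[\K]$.
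\end{lemma}

\begin{proof}
We shall find one carrier in which all the slides take place.

Fix one of the sets $R_j$. Remove from it the components of $L$ not
involved in its slides, and call the result $R$. Let $L_0,\dots,L_m$ be
the successive links formed by the components which are involved. We
construct compact sets
$$\nu(L_0)=U_0\subset U_1\subset\dots\subset U_m\subset R$$
with the following properties: $U_k$ is obtained from $U_{k-1}$ by
attaching a 1-handle, the $k$-th slide takes place in $U_k$, and $L_k$ is
a core link of $U_k$. During the construction we allow the slides to be
modified by isotopies.

Suppose $U_{k-1}$ has been constructed. It is a regular neighborhood of
a graph $G\supset L_{k-1}$. The next slide is along an arc $b$ joining
two components $\ell_1,\ell_2$ of $L_{k-1}$. By general position $b$
meets $G$ only in its endpoints, so it meets a thin regular
neighborhood of $G$ only in two end segments. Expand that neighborhood
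to $U_{k-1}$ by an isotopy which has compact support in $R$ and is fixed
near $G$. Apply this isotopy to $b$ and to all later bands. As in Lemma
\ref{IndependenceLemma} it extends to $X$, so the final Kirby structure
changes only by an isotopy, supported near $R\times[0,1]$ and the
handles attached there. Now put $U_k=U_{k-1}\cup\nu(b)$.

The slide takes place in the genus two handlebody $J=\nu(\ell_1\cup
b\cup\ell_2)$. Twists about the meridian discs of $\ell_2$ and $b$, and
possibly a half twist about the latter, make the framing of $\ell_2$ and
the band standard. We may therefore identify $J$ with the product of a
pair of pants and an interval, so that $\ell_1$, $\ell_2$ and their band
sum are parallel to the three boundary curves. Any two of these form a
core link of $J$. Since $U_k$ is obtained from $J$ and neighborhoods of
the other components by adding 0- and 1-handles, $L_k$ is a core link
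of $U_k$. This completes the induction.

Both $L_0$ and $L_m$ are core links of $U_m$. Carry out the construction
in every $R_j$. The modifying isotopies have disjoint, locally finite
supports, so we have changed $\K'$ only by an isotopy. Let $U^*$ be the
union of the resulting sets $U_m$ and thin neighborhoods of the
remaining components of $L$. Enlarge it by Lemma \ref{CarrierLemma} to
one side $U$ of a Heegaard splitting.

Then $U$ is a carrier for the links of both $\K$ and $\K'$. The
diffeomorphisms associated with the slides are supported in
$(U\times[0,1])\cup h(L)$, and so $\T(\K,U)=\T(\K',U)$.
\end{proof}

It remains to see that the construction reaches every trisection after
stabilization.

\begin{lemma}\label{RealizationLemma}
Every trisection of $X$ has a stabilization of the form $\T(\K,U)$.
\end{lemma}

\begin{proof}
Write $X_2=H\times[0,1]$, where $H$ is a 3-dimensional handlebody. The
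open 3-manifold $\bdry X_2$ has two Heegaard splittings. One is
$(H_{12},H_{23})$. The other is the symmetric splitting, whose first
handlebody is $H\times0$. By Proposition \ref{RSProp}, with the empty
link, their end-stabilizations are isotopic. The isotopy extends over
$X_2$ through a collar.

A stabilization of type 1 removes from $X_2$ a neighborhood of a
boundary-parallel arc of $H_{23}$. This leaves $X_2$ unchanged up to
isotopy, and it stabilizes the splitting $(H_{12},H_{23})$. Make such
stabilizations at a discrete set accumulating at every end of $\Sigma$.
The new triple $(X_2;H_{12},H_{23})$ is then diffeomorphic to the one
obtained from $H\times[0,1]$ by removing neighborhoods of small arcs in
$\bdry H\times[0,1]$. By (\ref{DrillEquation}),
$$X_2=(H_{12}\times[0,1])\cup h(L)$$
for a framed core link $L$ of $H_{12}$.

Extend the collar $\Sigma\times[0,1]\subset H_{23}$ to a collar
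$H_{13}\times[0,1]$ in $X_3$. Let $B$ be the closure of its complement in
$X_3$, so that $B\cong X_3$. With $A=X_1$ we have a Kirby structure $\K$,
and the stabilized trisection is $\T(\K,H_{12})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
A triangulation of $X$ gives a Kirby structure, and Lemma
\ref{CarrierLemma} gives a carrier for its link. So $X$ has a
trisection.

Let $\T$ and $\T'$ be any two trisections. By Lemmas
\ref{RealizationLemma} and \ref{AbsorptionLemma}, there are Kirby
structures with $\T^\infty=[\K]$ and $(\T')^\infty=[\K']$. Take $\K''$
from Proposition \ref{KirbyProp}. Lemmas \ref{BirthLemma} and
\ref{SlideLemma} give $[\K]=[\K'']=[\K']$. Thus every end-stabilization
of $\T$ is isotopic to every end-stabilization of $\T'$.
\end{proof}

\section{Extending diffeomorphisms over handlebodies}\label{Extending}

This section contains the proof of Theorem \ref{ExtensionTheorem},
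together with its 3-dimensional counterpart. We use the compact case
\cite{LP}: every diffeomorphism between the boundaries of two compact
4-dimensional handlebodies extends over the handlebodies.

\begin{lemma}\label{SphereLemma}
Let $A_0$ be a compact 4-dimensional handlebody. Any finite family of
disjoint 2-spheres in $\bdry A_0$ bounds disjoint properly embedded
3-balls which cut $A_0$ into handlebodies.
\end{lemma}

\begin{proof}
Cut $\bdry A_0$ on the spheres and cap with balls. Each resulting
component is a connected summand of $\bdry A_0$. By uniqueness of prime
decomposition \cite{Milnor}, it is $S^3$ or a connected sum of
$S^2\times S^1$'s. Fill the components with handlebodies, and attach a
1-handle along each pair of caps. This gives a handlebody $A_1$ with
boundary $\bdry A_0$, in which the given spheres bound cocores of
1-handles. By \cite{LP}, the identity of the boundary extends to a
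diffeomorphism $A_1\to A_0$. Take the images of the cocores.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExtensionTheorem}]
Let $f\colon\bdry A\to\bdry A'$ be the diffeomorphism. A handlebody is
compact exactly when its boundary is, so we may assume both are
non-compact. Choose a base vertex in a dual graph of $A$. Let $D(r)$ be
the union of the 3-balls dual to edges joining vertices at distances
$r$ and $r+1$ from it. This is a compact set, and it leaves every
compact set as $r\to\infty$. For any sequence $r_1<r_2<\cdots$, the balls
in the sets $D(r_j)$ cut $A$ into compact handlebodies. Define
$D'(r)\subset A'$ in the same way.

Choose $r_1,r_1',r_2,r_2',\dots$ successively so that all the spheres of
$$\mathcal S=\bigcup_j\bdry D(r_j)\ \cup\ \bigcup_jf^{-1}(\bdry D'(r_j'))$$
are disjoint. Cut $A$ on the $D(r_j)$. In each piece, apply Lemma
\ref{SphereLemma} to the finitely many spheres from the second family
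which lie in its boundary. We find that $\mathcal S$ bounds a locally
finite family of disjoint balls cutting $A$ into compact handlebodies.
In the same way $f(\mathcal S)$ bounds such a family in $A'$.

Every diffeomorphism of $S^2$ extends over the 3-ball \cite{Smale}, so
$f$ extends over these balls and product neighborhoods of them. Each
remaining piece of $A$ has connected boundary. The pieces therefore
correspond bijectively to the components of $\bdry A-\mathcal S$, and
likewise in $A'$. So $f$ now maps the boundary of each piece of $A$ to the
boundary of a piece of $A'$, and this matches the pieces bijectively.
Extend over each by \cite{LP}. The extensions fit together to a
diffeomorphism because the pieces are locally finite.
\end{proof}

\begin{proposition}\label{ThreeExtensionProp}
Let $H$ and $H'$ be 3-dimensional handlebodies. A diffeomorphism $\bdry
H\to\bdry H'$ extends to a diffeomorphism $H\to H'$ if and only if it
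takes the kernel of $\pi_1(\bdry H)\to\pi_1(H)$ onto the corresponding
kernel for $H'$.
\end{proposition}

\begin{proof}
Necessity is clear, and the compact case is a standard consequence of
Dehn's lemma. For the non-compact case, construct a family $\mathcal S$
of curves as in the preceding proof. A piece cut from a handlebody by
discs is $\pi_1$-injective. So each curve of the second family is
null-homotopic in the piece of $H$ containing it. By Dehn's lemma and
the usual exchange of innermost discs, these curves bound disjoint
discs in the compact pieces. Cutting a compact handlebody on discs
gives handlebodies. The same applies in $H'$. This replaces Lemma
\ref{SphereLemma}.

Extend the diffeomorphism over neighborhoods of the discs. A loop in
the boundary of a remaining piece can be pushed into $\bdry H$, and it
is null-homotopic in the piece exactly when it is null-homotopic in
$H$. Hence the kernels of corresponding pieces are matched, and the
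compact case completes the extension.
\end{proof}

\section{Diagrams}\label{Diagrams}

A trisection gives a diagram, by taking the boundaries of disc systems
for $H_{12}$, $H_{23}$ and $H_{13}$. The orientation of $X$ and the cyclic
order of the sectors orient $\Sigma$. The equivalence class of the
diagram does not depend on the disc systems.

Conversely, a diagram gives a trisected open manifold. Attach the three
thickened handlebodies to $\Sigma\times D^2$, and fill the three
boundary components with 4-dimensional handlebodies.

The condition on pairs in the definition of a diagram can be stated on
the surface. The boundaries of 4-dimensional handlebodies are exactly
the doubles of 3-dimensional ones. So, by Propositions \ref{RSProp} and
\ref{ThreeExtensionProp}, a pair of cut systems satisfies the condition
if and only if its end-stabilization is equivalent to an
end-stabilization of a pair of identical cut systems.

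\begin{lemma}\label{DeterminationLemma}
A diffeomorphism between the central surfaces of two trisected open
4-manifolds extends to a diffeomorphism matching the sectors in order
if and only if it matches the three kernels in order.
\end{lemma}

\begin{proof}
Suppose the kernels are matched. Extend over $\Sigma\times D^2$ as a
product, and over the thickened $H_{ij}$ by Proposition
\ref{ThreeExtensionProp}. What remains of each sector is the sector
minus a collar, and we extend over it by Theorem
\ref{ExtensionTheorem}. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DiagramTheorem}]
The map is well defined by Theorem \ref{MainTheorem} and injective by
Lemma \ref{DeterminationLemma}. An end-stabilized diagram is obtained
from some diagram by stabilizing at a full set $P$. Let $\T$ be a
trisection built from the latter diagram. Then $\T(P)$ is canonical and
has the given diagram, so the map is surjective.
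\end{proof}

\begin{proof}[Proof of Corollary \ref{AutomorphismCorollary}]
If $\T$ is end-stabilized and $f$ is a diffeomorphism of $X$, then
$f(\T)$ is end-stabilized. Compose $f$ with an isotopy taking $f(\T)$ to
$\T$. The second statement is Lemma \ref{DeterminationLemma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OneEndCorollary}]
A trisected manifold is obtained from $\Sigma\times D^2$ by attaching,
in finitely many stages, locally finite families of handles of index at
least two. These handles have connected, non-empty attaching regions,
so they do not change the space of ends. Thus $\Sigma$ has one end if
$X$ does. For the canonical trisection it also has infinite genus, and
so it is $\Sigma_\infty$ by the classification of surfaces
\cite{Richards}.

By a theorem of F. Quinn \cite{Quinn}, the complement of a point in a
closed connected topological 4-manifold has a smooth structure. This
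complement has one end, and the closed manifold is its one-point
compactification.
\end{proof}

We finish by identifying the one-ended manifolds for which finite
genus suffices.

\begin{proposition}\label{FiniteGenusProp}
A one-ended open 4-manifold has a trisection with central surface of
finite genus if and only if it is diffeomorphic to the complement of a
point in a closed smooth 4-manifold.
\end{proposition}

\begin{proof}
A compact handlebody minus a boundary point is a handlebody, since a
punctured neighborhood of the point is an infinite chain of balls. So
removing a point of the central surface from a trisected closed
manifold \cite{GK} gives a trisection of finite genus.

Conversely, suppose the central surface has finite genus. It has one
end, so it is $\bar\Sigma-\{p\}$ for a closed surface $\bar\Sigma$. Let
$\alpha$ be one of the cut systems. The planar pieces which meet the
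complement of a small open disc about $p$ have compact connected union.
One boundary curve of this union encircles $p$ inside the disc. That
curve and the curves of $\alpha$ outside it cut $\bar\Sigma$ into planar
pieces, and so define a compact handlebody $\bar H_\alpha$. The kernel
belonging to $\bar H_\alpha-\{p\}$ is $K_\alpha$. By Proposition
\ref{ThreeExtensionProp}, we may identify $H_\alpha$ with $\bar
H_\alpha-\{p\}$, and similarly for $\beta$ and $\gamma$.

The complement of an open ball about $p$ in $\bar H_\alpha\cup\bar
H_\beta$ is a compact subset of the boundary of a sector. It therefore
embeds in the boundary of a compact 4-dimensional handlebody. By
\cite{Milnor}, $\bar H_\alpha\cup\bar H_\beta$ is $S^3$ or a connected sum
of $S^2\times S^1$'s. The same holds for the other two pairs. The three
compact handlebodies thus determine a closed trisected manifold $\bar
X$. The trisections of $\bar X-\{p\}$ and of the given manifold have
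equivalent diagrams, and Lemma \ref{DeterminationLemma} gives a
diffeomorphism between them.
\end{proof}

\end{document}
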